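\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\q}{\mathbf q}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A short proof of the classification of Bazaikin spaces]
{A short proof of the topological classification of Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Shen have determined when two Bazaikin spaces are homeomorphic,
provided that $5$ does not divide the order of the sixth cohomology group.
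We give a short proof of their theorem by constructing a homotopy equivalence
directly. Their bound on the number of diffeomorphism types follows from the
same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Background and Statements of the Main Theorems}

The classical infinite families of positively curved manifolds of a fixed
dimension are found among the Aloff--Wallach and Eschenburg spaces in dimension
$7$ \cite{AW,Es} and among the Bazaikin spaces in dimension $13$ \cite{Ba}.
Classification theorems for the $7$-dimensional families were proved by Kreck
and Stolz \cite{KS} and by Kruggel \cite{Kr}. This paper concerns the
$13$-dimensional family.

A \emph{Bazaikin tuple} is a tuple $\q=(q_0,\dots,q_5)$ of odd integers with
sum zero such that
\begin{equation}\label{free}
\gcd(q_i+q_j,\,q_k+q_l)=2\quad\text{whenever $i,j,k,l$ are distinct.}
\end{equation}
The circle $T=S^1/\{\pm1\}$ then acts freely on $P=\SU(6)/\Sp(3)$ through left
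multiplication by $\diag(z^{q_0},\dots,z^{q_5})$. The orbit space is the
\emph{Bazaikin space} $\B_\q$. Let $\sigma_k=\sigma_k(\q)$ be the elementary
symmetric polynomials. As $-\q$ gives the same manifold, we always arrange that
$\sigma_3=8s>0$.

We use the following results of Bazaikin and of Florit and Ziller
\cite[Proposition~2.1, Theorem~3.1, Corollary~3.2]{FZ}. Cohomology is integral
unless coefficients are shown. The manifold $\B_\q$ is simply connected,
$\gcd(s,6)=1$, and
\begin{equation}\label{cohom}
H^i(\B_\q)\cong
\begin{cases}
\Z,& i=0,2,4,9,11,13,\\
\Z_s,& i=6,8,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Each group $H^{2k}(\B_\q)$ is generated by $x^k$, where $x$ is the Euler class
of $P\to\B_\q$. The Pontryagin classes are given by
\begin{equation}\label{pont}
p_1(\B_\q)=-\sigma_2\,x^2,\qquad 8p_2(\B_\q)=(3\sigma_2^2-\sigma_4)\,x^4 .
\end{equation}

Our aim is a short proof of the next two theorems, which are due to Fang and
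Shen \cite{FS}.

\begin{theorem}\label{classify}
Suppose that $5\nmid s$. Then $\B_{\q'}$ is homeomorphic to $\B_\q$ exactly when
\begin{gather*}
\sigma_2(\q)=\sigma_2(\q'),\qquad \sigma_3(\q)=\sigma_3(\q'),\\
7\sigma_4(\q)\equiv7\sigma_4(\q')\pmod s,\qquad
\sigma_5(\q)\equiv\sigma_5(\q')\pmod s .
\end{gather*}
In this case the two manifolds are PL homeomorphic.
\end{theorem}

\begin{theorem}\label{diff}
Suppose that $5\nmid s$. The smooth manifolds homeomorphic to $\B_\q$ fall into
at most $12\gcd(s,7)$ diffeomorphism classes.
\end{theorem}

The proof in \cite{FS} uses Kreck's modified surgery \cite{K}. It analyses a
$13$-dimensional twisted String bordism group by means of Adams spectral
sequences, and compares bordism classes in connective real $K$-theory with the
help of an auxiliary complex. We compute no bordism groups. Instead we settle
the homotopy type first, after which classical surgery is routine; compare
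Milgram's treatment of the Aloff--Wallach spaces \cite{Mi}. The new step is the
following.

\begin{theorem}\label{homotopy}
Suppose that $5\nmid s$, $\sigma_2(\q)=\sigma_2(\q')$ and
$\sigma_3(\q)=\sigma_3(\q')$. Then $\B_\q$ and $\B_{\q'}$ are homotopy
equivalent if and only if $\sigma_5(\q)\equiv\sigma_5(\q')\pmod s$.
\end{theorem}

Some ingredients have earlier sources. Fang and Shen \cite[Section~10]{FS}
already compare the two spaces as bundles over $\CP^\infty$ using the
$K$-theory of sums of line bundles. Lemma~\ref{arith} below can be deduced from
their congruences; we prove it independently, starting from the residue
patterns in \cite{FZ}. Measuring a first unstable obstruction by a Chern class
goes back to Bott's computation of $\pi_{2n}(\mathrm U(n))$; see Harris
\cite{Ha} for the unstable homotopy of symmetric spaces. For the topological
invariance of $7p_2$ see Sharma \cite{Sh}; we include the short argument that
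we need.

Section~\ref{outline} describes the plan. Sections~\ref{sec:arith} and
\ref{sec:classes} are preparatory, and Section~\ref{sec:homotopy} proves
Theorem~\ref{homotopy}. Section~\ref{sec:normal} treats normal invariants, and
Section~\ref{sec:main} deduces Theorems~\ref{classify} and \ref{diff}.

\section{Outline of the Proof}\label{outline}

Throughout, a prime marks an object belonging to $\q'$, and $\Delta$ means the
value at $\q'$ minus the value at $\q$.

\medskip\noindent
\textbf{Step 1. Enlarging the fibre.}
Up to homotopy, $\B_{\q'}$ is a bundle over $\CP^\infty$ with fibre $P$. We
enlarge its fibre to $Q=\SU(8)/\Sp(4)$, whose homotopy groups are stable in the
relevant range. By Bott periodicity and \eqref{cohom}, there is no obstruction
to mapping $\B_\q$ into the enlarged bundle. The congruence for $\sigma_5$ lets
us give this map degree one on $H^9(P)$.

\medskip\noindent
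\textbf{Step 2. Returning to the original fibre.}
The pair $(Q,P)$ is $12$-connected. So a single integer obstructs deforming the
map into $\B_{\q'}$, and it is essentially a relative Chern class $c_7$. We can
change it by any multiple of $360$. The integrality of the Chern character and
an elementary congruence show that it is a multiple of $360$.

\medskip\noindent
\textbf{Step 3. Surgery.}
The cohomology of $\B_\q$ is so sparse that the PL normal invariant of a
homotopy equivalence is detected by $p_1$ and $7p_2$.

\section{A congruence for \texorpdfstring{$\sigma_5$}{sigma5}}\label{sec:arith}

\begin{lemma}\label{arith}
If two Bazaikin tuples satisfy $\Delta\sigma_2=\Delta\sigma_3=0$, then
$2^9\cdot3^2$ divides $\Delta\sigma_5$.
\end{lemma}

\begin{proof}
Put $S_k=\sum_i q_i^k$. Newton's identities give $S_1=0$, $S_2=-2\sigma_2$,
$S_3=3\sigma_3$ and $S_5=5(\sigma_5-\sigma_2\sigma_3)$. Hence
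$\Delta S_5=5\Delta\sigma_5$, and
\begin{equation}\label{cubic}
\textstyle\sum_i\phi(q_i)=\sum_i\phi(q_i')
\quad\text{for every polynomial $\phi$ of degree at most $3$.}
\end{equation}

\emph{The prime $2$.}
The $q_i$ are not all congruent modulo $4$, since their sum is zero. By
\eqref{free}, five of them are therefore congruent to some $\varepsilon=\pm1$
and the other to $-\varepsilon$. Put $y_i=(q_i-\varepsilon)/2$ and
$y_i'=(q_i'-\varepsilon)/2$, so that exactly one $y_i$ is odd. Modulo $8$, the
value of $2y^3+y^2-2y$ is $1$ for odd $y$ and $0$ for even $y$. By
\eqref{cubic}, exactly one $y_i'$ is odd as well.

Write the $y_i$ as $c,2b_1,\dots,2b_5$ with $c$ odd, put $B_k=\sum_i b_i^k$, and
do the same for $\q'$. The numbers $\Delta B_k$, $k\ge1$, all have the same
parity. By \eqref{cubic},
\[
\Delta c=-2\Delta B_1,\qquad \Delta(c^3)=-8\Delta B_3 .
\]
Since $\Delta(c^3)$ is an odd multiple of $\Delta c$, the second equation gives
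$8\mid\Delta c$. By the first, all $\Delta B_k$ are even, and then the second
gives $16\mid\Delta c$. Consequently $32\mid\Delta\sum y_i^4$ and
$16\mid\Delta\sum y_i^5$. Using \eqref{cubic} once more, we get
\[
\textstyle\Delta S_5=32\,\Delta\sum y_i^5+80\varepsilon\,\Delta\sum y_i^4
\equiv0\pmod{2^9}.
\]

\emph{The prime $3$.}
Let $n_\pm$ be the number of $q_i$ congruent to $\pm1$ modulo $3$. Then
$n_+\equiv n_-\pmod3$. By \eqref{free}, the \emph{type} $(n_+,n_-)$ is $(6,0)$,
$(3,0)$, $(4,1)$, or the reverse of one of these. We have
$S_2\equiv n_++n_-\pmod3$ and $S_3\equiv n_+-n_-\pmod9$. So the two tuples have
the same type unless, after possibly negating both, their types are $(6,0)$ and
$(0,3)$.

To exclude this, take $\phi(t)=2t^3+3t^2$. Modulo $27$ it equals $0$, $1$,
$12t-7$ for $t\equiv0,-1,1\pmod3$ respectively. Thus $\sum\phi(q_i)$ is $-42$
modulo $27$ for type $(6,0)$ and $3$ modulo $27$ for type $(0,3)$. This
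contradicts \eqref{cubic}, so the types agree.

Finally, $3t^5-5t^3\equiv-2\rho\pmod{27}$ whenever $t\equiv\rho\pmod 3$ with
$\rho\in\{0,\pm1\}$. Hence $3S_5-5S_3\equiv-2(n_+-n_-)\pmod{27}$, and so
$9\mid\Delta S_5$.
\end{proof}

\section{The enlarged bundle and its Chern character}\label{sec:classes}

\subsection{The fibre}
Let $J$ be block diagonal with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that
$\Sp(n)=\{A\in\SU(2n):AJA^t=J\}$. Put $P_n=\SU(2n)/\Sp(n)$, and let
$P=P_3\subset Q=P_4$. There are standard fibrations
\begin{equation}\label{fibr}
P_n\longrightarrow P_{n+1}\cong\SU(2n+1)/\Sp(n)\longrightarrow S^{4n+1}.
\end{equation}
In particular $P$ is an $S^5$-bundle over $S^9$, and
$H^*(P)\cong H^*(S^5\times S^9)$ as rings. Define
\[
\omega:Q\longrightarrow\mathrm U(8),\qquad \omega(A\,\Sp(4))=AJA^t .
\]

\begin{lemma}\label{fibre}
\begin{enumerate}
\item The pair $(Q,P)$ is $12$-connected, and $\pi_{13}(Q,P)\cong\Z$.
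\item For $i\le13$, the group $\pi_i(Q)$ is $\Z$ for $i=5,9,13$, is $\Z_2$ for
$i=6,7$, and is zero otherwise.
\item The map $\omega$ induces multiplication by $\pm2$ on $\pi_9$ and by
$\pm1$ on $\pi_{13}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibrations \eqref{fibr} give (1), and show that $\pi_i(Q)=\pi_i(\SU/\Sp)$
for $i\le15$. By Bott periodicity \cite{Bo}, this group is
$\pi_{i+2}(\mathrm O)$ for $i\ge2$, which gives (2).

On $\pi_{2k-1}(\SU)$, complex conjugation acts by $(-1)^k$, so transposition
acts by $(-1)^{k+1}$. Hence the composite $\SU(8)\to Q\to\mathrm U(8)$ is
multiplication by $2$ on $\pi_9$ and $\pi_{13}$. The first of these two maps
has cokernel $\pi_8(\Sp)=0$ on $\pi_9$ and cokernel $\pi_{12}(\Sp)=\Z_2$ on
$\pi_{13}$. This proves (3).
\end{proof}

\subsection{Relative classes}
Let $X=BT=\CP^\infty$. Let $L\to X$ be the line bundle of the character $z^2$,
and put $x=c_1(L)$. The circle $T$ acts on $Q$ through
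\[
D(z)=\diag(z^{q_0},\dots,z^{q_5},z,z^{-1}).
\]
Since $\diag(z,z^{-1})\in\Sp(1)$, this extends the given action on $P$. The
Borel constructions
\[
M=ET\times_TP\ \subset\ N=ET\times_TQ
\]
are bundles over $X$, and $M\simeq\B_\q$ because $T$ acts freely on $P$.

For a space $Y$ over $X$, let $(X,Y)$ denote the mapping cylinder of $Y\to X$
relative to $Y$. Its cohomology is a $\Z[x]$-module, and there is an exact
sequence
\begin{equation}\label{les}
0\longrightarrow H^{2k-1}(Y)\xrightarrow{\ \delta\ }H^{2k}(X,Y)
\xrightarrow{\ j\ }H^{2k}(X)\longrightarrow H^{2k}(Y).
\end{equation}
A class $a\in H^{2k}(X,M)$ restricts over a point of $X$ to a class
$a|_P\in H^{2k-1}(P)$. We have $(\delta y)|_P=y|_P$ and $(xa)|_P=0$. The same
notation is used for $N$ and $Q$.

Let $E^\pm\to X$ be the vector bundles of the representations $zD(z)^{\pm1}$ of
$T$. The identity $\omega(D(z)A)=D(z)\,\omega(A)\,D(z)$ says that $\omega$ is an
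isomorphism $E^-\to E^+$ over $N$. It therefore defines a difference class
$u=[E^+,E^-;\omega]\in K(X,N)$. Write
\[
e^{-x/2}\ch(u)=\sum_kU_k,\qquad U_k\in H^{2k}(X,N;\Q).
\]
Putting $e_k=\sigma_k/2^k$, so that $e_3=s$, we define
\[
\Theta=360\,U_7+12e_2\,x^2U_5+e_4\,x^4U_3\in H^{14}(X,N;\Q).
\]
The restrictions of $u$ and $U_k$ to $(X,M)$ are denoted by the same letters.

\begin{lemma}\label{classes}
\begin{enumerate}
\item $U_k=0$ if $k$ is even or $k=1$. Moreover $jU_3=sx^3$ and
$12\,jU_5=(e_5-e_2s)x^5$.
\item $\Theta$ restricts to zero on $(X,M)$.
\item $H^*(X,M)$ is torsion free and lies in even degrees.
\item $U_3|_P$ and $12\,U_5|_P$ generate $H^5(P)$ and $H^9(P)$. We have
\[
H^6(X,M)=\Z\,U_3,\qquad H^{10}(X,M)=\Z\,x^2U_3\oplus\Z\,b,
\]
where $12\,U_5=b+\lambda x^2U_3$ for some $\lambda\in\Z[1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back along $BS^1\to BT$. This does not change cohomology with coefficients
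in $\Z[1/2]$, and it gives $L$ a square root. The class $u\otimes L^{-1/2}$ is
now induced from the universal class
\[
[W,\overline W;\omega]\in K(B\SU(2n),B\Sp(n)),
\]
where $W$ is the tautological bundle. Here $n=4$ for $N$. For $M$ we may take
$n=3$, because the last $2\times2$ block of $\omega$ is constant on $P$.

The group $H^*(B\SU(2n),B\Sp(n))$ is the ideal of $H^*(B\SU(2n))$ generated by
the odd Chern classes. So the universal class has Chern character
$\ch W-\ch\overline W$. Thus $U_k$ is induced from $2\ch_kW$ for odd $k$, and
is zero for even $k$. Since $c_1=0$, Newton's identities read $\ch_1=0$ and
\[
2\ch_3=c_3,\qquad 24\ch_5=c_5-c_2c_3,\qquad
720\ch_7+24c_2\ch_5+2c_4\ch_3=c_7 .
\]
For $n=3$, the class $c_k$ pulls back to $e_kx^k$ on $X$, and $c_7=0$. This
proves (1) and (2).

By \eqref{cohom}, $H^*(X)$ maps onto the even cohomology of $M$, and the odd
cohomology of $M$ is torsion free. The exact sequence of the pair gives (3). It
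also shows that $j$ maps $H^6(X,M)$ isomorphically onto $\Z\,sx^3$, so $U_3$
generates $H^6(X,M)$.

The Serre spectral sequence of $(X,M)$ has
$E_2^{p,r}=H^p(X)\otimes\widetilde H^{r-1}(P)$. In total degrees below $15$ it
is concentrated in even degrees. Hence $U_3|_P$ is a generator, and
\[
0\longrightarrow\Z\,x^2U_3\longrightarrow H^{10}(X,M)\longrightarrow H^9(P)
\longrightarrow0
\]
is exact. For the same reason, the group
$H^{10}(B\SU(6),B\Sp(3))=\Z c_5\oplus\Z c_2c_3$ maps onto $H^9(P)$. As $c_2c_3$
restricts to zero on the fibre, $12\,U_5|_P$ is a generator. Choose
$b\in H^{10}(X,M)$ with $b|_P=12\,U_5|_P$. Then $12\,U_5-b=\lambda x^2U_3$, and
$\lambda\in\Z[1/2]$ because $12\,U_5$ is induced from the integral class
$c_5-c_2c_3$.
\end{proof}

For a finite complex with torsion free cohomology, the first nonzero component
of the Chern character of any $K$-theory class is integral \cite[\S2.5]{AH}. By
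Lemma~\ref{classes}(3) this applies to the skeleta of the mapping cone of
$M\to X$. The factor $e^{-x/2}$ does not change the first nonzero component, so
we obtain:
\begin{equation}\label{integral}
\parbox{0.82\textwidth}{if $\xi\in K(X,M)$ and $e^{-x/2}\ch\xi$ vanishes in
degrees below $2k$, then its component of degree $2k$ lies in $H^{2k}(X,M)$.}
\end{equation}

\section{The homotopy equivalence}\label{sec:homotopy}

In this section $\Delta\sigma_2=\Delta\sigma_3=0$. By a \emph{lift} we mean a
map $f:M\to N'$ over $X$. Lifts are the sections of a bundle with fibre $Q$
over $M\simeq\B_\q$, so we may apply obstruction theory on a CW structure of
the $13$-manifold $\B_\q$. For a lift $f$ put
\[
V_k(f)=f^*U_k'\in H^{2k}(X,M;\Q).
\]
Since $j$ is injective in degree $6$, Lemma~\ref{classes}(1) gives
$V_3(f)=U_3$. Applying \eqref{integral} to $f^*u'-u$, and using
Lemma~\ref{classes}(1) again, we find
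\begin{equation}\label{V5}
V_5(f)-U_5\in H^{10}(X,M),\qquad
j\bigl(V_5(f)-U_5\bigr)=\frac{\Delta\sigma_5}{384}\,x^5 .
\end{equation}

\begin{lemma}\label{change}
Let $k=5$ or $7$. Suppose that the lifts $f$ and $g$ agree on the
$(2k-2)$-skeleton, with difference class
\[
d\in H^{2k-1}(M;\pi_{2k-1}(Q))=H^{2k-1}(M).
\]
Then $V_i(g)=V_i(f)$ for $i<k$, and
\[
V_k(g)-V_k(f)=
\begin{cases}\pm2\,\delta d,&k=5,\\ \pm\,\delta d,&k=7.\end{cases}
\]
For a given $f$, every $d$ occurs. The same formula holds for two maps
$P\to Q$, with $X$ replaced by a point.
\end{lemma}

\begin{proof}
Represent $U_i'$ by a pair $(\alpha,\beta)$, where $\alpha$ is a $2i$-cocycle
on $X$ and $\beta$ is a $(2i-1)$-cochain on $N'$ whose coboundary is the
pullback of $\alpha$. Then $V_i(g)-V_i(f)=\delta[g^*\beta-f^*\beta]$, which is
zero for $i<k$. For $i=k$, the value of $g^*\beta-f^*\beta$ on a cell is the
value of $U_k'|_Q$ on the corresponding difference element in $\pi_{2k-1}(Q)$.

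Now $u'$ restricts on $Q$ to the class of $\omega$ in $K^{-1}(Q)$, and the
Chern character maps $\pi_{2k-1}(\mathrm U)=\widetilde K(S^{2k})$
isomorphically onto $H^{2k}(S^{2k})$. By Lemma~\ref{fibre}(3), $U_k'|_Q$
therefore takes the value $\pm2$ on a generator for $k=5$, and $\pm1$ for
$k=7$. This proves the formula.

To realize $d$, alter $f$ on the $(2k-1)$-cells by a representing cocycle. The
result extends over the $2k$-skeleton. It then extends everywhere, because
$\pi_i(Q)=0$ for $10\le i\le12$ and $\B_\q$ has dimension $13$.
\end{proof}

For the next two lemmas, assume that $5\nmid s$ and $s\mid\Delta\sigma_5$. Since
$\gcd(s,6)=1$ and $2^9\cdot3^2=384\cdot12$, Lemma~\ref{arith} gives
\begin{equation}\label{m}
\Delta\sigma_5=384\,ms\quad\text{with}\quad m\in12\Z .
\end{equation}

\begin{lemma}\label{nine}
There is a lift $f$ with $V_5(f)=U_5+mx^2U_3$.
\end{lemma}

\begin{proof}
The primary obstruction to a lift is pulled back from a class in $H^6(X)$. That
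class vanishes on $M'$, since $M'\subset N'$. So it is a multiple of $sx^3$,
and it vanishes on $M$ too. By Lemma~\ref{fibre}(2), the other obstructions lie
in $H^7(M;\Z_2)$, $H^8(M;\Z_2)$ and $H^{10}(M)$. These groups are zero, so a
lift $f$ exists.

By \eqref{V5} and \eqref{m}, the class $V_5(f)-U_5-mx^2U_3$ is integral and is
killed by $j$. Hence it equals $\delta y$ for some $y\in H^9(M)$. By
Lemma~\ref{change}, it suffices to show that $y$ is divisible by $2$.

The restriction $f|_P:P\to Q$ and the inclusion $P\subset Q$ agree on $H^5$,
because $V_3(f)=U_3$. Since $H^6(P;\Z_2)=H^7(P;\Z_2)=0$, they are homotopic on
the $8$-skeleton. By Lemma~\ref{change}, the class $y|_P=V_5(f)|_P-U_5|_P$ is
divisible by $2$. The Gysin sequence $H^9(M)\to H^9(P)\to H^8(M)=\Z_s$ shows
that the first map is multiplication by an odd integer. So $y$ is divisible by
$2$.
\end{proof}

\begin{lemma}\label{thirteen}
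The lift in Lemma~\ref{nine} can be chosen so that $f^*\Theta'=0$.
\end{lemma}

\begin{proof}
Start with any $f$ as in Lemma~\ref{nine}, and consider
\[
\xi=f^*u'-\bigl(1+m(L+L^{-1}-2)\bigr)u\in K(X,M).
\]
Since $\ch(L+L^{-1}-2)=x^2+x^4/12+\cdots$, the class $e^{-x/2}\ch\xi$ vanishes
in degrees below $14$. By \eqref{integral}, its next component
\[
w=V_7(f)-U_7-mx^2U_5-\tfrac{m}{12}\,x^4U_3
\]
is integral. As $\Theta=0$ on $(X,M)$, we have
\[
f^*\Theta'=f^*\Theta'-\Theta
=360\bigl(V_7(f)-U_7\bigr)+(12me_2+\Delta e_4)\,x^4U_3 .
\]
Substituting $w$ and $12\,U_5=b+\lambda x^2U_3$ gives
\begin{equation}\label{key}
\frac{f^*\Theta'}{360}=w+\frac m{12}\,x^2b+\kappa\,x^4U_3,\qquad
\kappa=\frac{m(\lambda+1)}{12}+\frac{12me_2+\Delta e_4}{360}.
\end{equation}
The first two terms on the right are integral by \eqref{m}, and
$\kappa\in\Z[1/30]$.

By Lemma~\ref{classes}(2), $j(f^*\Theta')=j\Theta'=0$. Applying $j$ to
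\eqref{key} therefore shows that $\kappa s\in\Z$. Since $s$ is prime to $30$,
it follows that $\kappa\in\Z$. Thus $f^*\Theta'/360$ is an integral class in
the kernel of $j$, so it equals $\delta d$ for some $d\in H^{13}(M)$. By
Lemma~\ref{change} we can subtract $\delta d$ from $V_7(f)$ without changing
$V_3(f)$ or $V_5(f)$. The new lift has $f^*\Theta'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
Suppose that $s\mid\Delta\sigma_5$, and take $f$ as in Lemma~\ref{thirteen}. By
Lemma~\ref{fibre}(1), the pair $(N',M')$ is $12$-connected and
$H^{13}(N',M')\cong\Z$. Let $\iota\in H^{13}(N')$ be the image of a generator.
The only obstruction to deforming $f$ over $X$ into $M'$ is
$f^*\iota\in H^{13}(M)\cong\Z$.

Since $\Theta'$ vanishes on $(X,M')$, the exact sequence of the triple
$(X,N',M')$ gives $\Theta'=\mu\,\delta\iota$ for some $\mu\in\Q$. Here
$\mu\ne0$, because $\Theta'|_Q=360\,U_7'|_Q$ is nonzero on $\pi_{13}(Q)$. So
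$f^*\Theta'=0$ and \eqref{les} imply that $f^*\iota=0$.

We obtain a map $h:M\to M'$ over $X$ with $V_3(h)|_P=U_3|_P$ and
$V_5(h)|_P=U_5|_P$. On the fibre $P$ it induces the identity of $H^5$ and
$H^9$, and hence of the whole cohomology ring. By Whitehead's theorem and the
five lemma, $h$ is a homotopy equivalence.

Conversely, let $h:M\to M'$ be a homotopy equivalence. Complex conjugation on
$\SU(6)$ induces a diffeomorphism of $\B_\q$ sending $x$ to $-x$, so we may
assume that $h^*x=x$. We may then deform $h$ to a map over $X$, which is a
homotopy equivalence on fibres. Hence $V_5(h)|_P=\pm U_5|_P$. The sign is $+$,
since $V_5(h)-U_5$ is integral by \eqref{V5} while $2U_5|_P$ is one sixth of a
generator. By Lemma~\ref{classes}(4), $V_5(h)-U_5$ is thus an integer multiple
of $x^2U_3$. Applying $j$ gives $\Delta\sigma_5/384\in s\Z$.
\end{proof}

\begin{remark}
Theorem~\ref{homotopy} remains true when $5\mid s$. In that case five entries
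of each tuple are congruent modulo $5$ and the sixth is divisible by $5$
\cite[after Corollary~3.2]{FZ}. So $5$ divides $\sigma_2$ and $\Delta\sigma_4$,
and the number $\kappa$ in \eqref{key} lies in $\Z[1/6]$. The proof then goes
through unchanged. We do use $5\nmid s$ in the next section.
\end{remark}

\section{Normal invariants}\label{sec:normal}

Write $\B=\B_\q$. We recall the standard facts that we need; see
\cite{Ad,Br,KM,KiS,MM}.

\medskip\noindent
(a) A homotopy equivalence $h:\B'\to\B$ from a closed smooth manifold has a
normal invariant $\nu(h)\in[\B,G/O]$. Its underlying stable vector bundle is,
up to sign, $(h^{-1})^*T\B'-T\B$. If $\nu(h)$ becomes trivial in $[\B,G/\PL]$,
then $h$ is homotopic to a PL homeomorphism. Since $bP_{14}=0$, the class
$\nu(h)$ determines $\B'$ up to diffeomorphism.

\medskip\noindent
(b) For $i>0$, the group $\pi_i(G/\PL)$ is $\Z,0,\Z_2,0$ for
$i\equiv0,1,2,3\pmod4$. The groups $\pi_i(\Top/O)$ are finite, and the nonzero
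ones with $i\le8$ are $\pi_3=\Z_2$, $\pi_7=\Z_{28}$ and $\pi_8=\Z_2$.

\medskip\noindent
(c) The nonzero groups $\pi_i(G/O)$ with $i\le13$ are
\[
\begin{array}{c|cccccccc}
i&2&4&6&8&9&10&12&13\\\hline
\pi_i(G/O)&\Z_2&\Z&\Z_2&\Z\oplus\Z_2&\Z_2^2&\Z_6&\Z&\Z_3
\end{array}
\]
The image of $\pi_8(G/O)$ has index $240$ in $\pi_8(BO)=\Z$ and index $28$ in
$\pi_8(G/\PL)=\Z$. A generator of $\pi_8(BO)$ has $p_2=\pm6$.

\medskip
For $\nu\in[\B,G/O]$, let $p_i(\nu)$ be the Pontryagin classes of the
underlying bundle, and put
\[
\mathcal A=\{\nu\in[\B,G/O]:\ p_1(\nu)=0,\ 7p_2(\nu)=0\}.
\]

\begin{lemma}\label{top}
If $h$ is a homeomorphism, then $\nu(h)\in\mathcal A$.
\end{lemma}

\begin{proof}
The underlying bundle is topologically trivial, so it is induced from
$\Top/O$. By (b) and the Hurewicz theorem,
\[
H^4(\Top/O;\Z[1/2])=0,\qquad H^8(\Top/O;\Z[1/2])\cong\Z_7 .
\]
The claim follows, because $H^*(\B)$ has no $2$-torsion.
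\end{proof}

\begin{lemma}\label{normal}
If $5\nmid s$, then every element of $\mathcal A$ is trivial in $[\B,G/\PL]$,
and $|\mathcal A|\le12\gcd(s,7)$.
\end{lemma}

\begin{proof}
Let $\nu\in\mathcal A$. By \eqref{cohom}, and since $x^2$ generates $H^4(\B)$,
the manifold $\B$ is homotopy equivalent to a complex with $4$-skeleton
$\CP^2$. A stable bundle on $\CP^2$ with $p_1=0$ is trivial: it has $w_2=0$
because $w_2^2\equiv p_1\pmod2$, so it comes from $S^4$, where $p_1$ is
injective. Hence $\nu|_{\CP^2}$ lifts to $G$. Every map $\CP^2\to G$ is
null-homotopic, since $\pi_4^s=0$ and $\eta:\pi_2^s\to\pi_3^s$ is injective. So
$\nu$ is null-homotopic on the $4$-skeleton. As $H^6(\B;\Z_2)=0$, it is
null-homotopic on the $7$-skeleton by (c).

The next obstruction to a null-homotopy is a class
\[
o\in H^8(\B;\Z\oplus\Z_2)=\Z_s .
\]
By (c) we have $p_2(\nu)=\pm1440\,o$. Since $1440=2^5\cdot3^2\cdot5$ is prime
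to $s$, the condition $7p_2(\nu)=0$ gives $7o=0$. The corresponding obstruction
for the map to $G/\PL$ is $\pm28\,o=0$. The remaining obstruction groups for
that map are $H^{10}(\B;\Z_2)$ and $H^{12}(\B)$, and both vanish. This proves
the first claim.

There are at most $\gcd(s,7)$ possible values of $o$. Two maps with the same
$o$ differ, in the group $[\B,G/O]$, by a map that is null-homotopic on the
$8$-skeleton. The number of homotopy classes of such maps is at most
\[
\prod_{i\ge9}|H^i(\B;\pi_i(G/O))|=|H^9(\B;\Z_2^2)|\cdot|H^{13}(\B;\Z_3)|=12 .
\qedhere
\]
\end{proof}

\section{Proofs of the main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{classify}]
Let $h:\B_{\q'}\to\B_\q$ be any homotopy equivalence. Then $h^*x=\pm x$, and
$\Delta\sigma_3=0$ by \eqref{cohom}. By \eqref{pont} we have
$p_1(\nu(h))=\pm\Delta\sigma_2\,x^2$. If this is zero, then
$8p_2(\nu(h))=\pm\Delta\sigma_4\,x^4$. Since $s$ is odd,
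\begin{equation}\label{criterion}
\nu(h)\in\mathcal A\iff
\Delta\sigma_2=0\ \text{ and }\ 7\Delta\sigma_4\equiv0\pmod s .
\end{equation}

If $h$ is a homeomorphism, Lemma~\ref{top} and \eqref{criterion} give the
conditions on $\sigma_2$ and $\sigma_4$. Theorem~\ref{homotopy} then gives the
condition on $\sigma_5$.

Conversely, suppose that the four conditions hold. Theorem~\ref{homotopy}
provides a homotopy equivalence $h$, and $\nu(h)\in\mathcal A$ by
\eqref{criterion}. By Lemma~\ref{normal} and (a), $h$ is homotopic to a PL
homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}]
Let $h:\B'\to\B_\q$ be a homeomorphism from a smooth manifold. By (a), the
diffeomorphism type of $\B'$ is determined by $\nu(h)$. This class lies in
$\mathcal A$ by Lemma~\ref{top}, and $|\mathcal A|\le12\gcd(s,7)$ by
Lemma~\ref{normal}.
\end{proof}

\end{document}
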